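# Graded-simple algebras are twisted loop algebras: a short proof by Schur's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Kochetov proved that every real graded-central-simple algebra, graded by an abelian group, is a twisted loop algebra of a central simple algebra. They also determined all graded isomorphisms between such loop algebras. Both their existence proof and Elduque's proof over arbitrary fields are reductions to the Correspondence Theorem of Allison, Berman, Faulkner and Pianzola. We give a short direct proof, valid over any field, which yields the Correspondence Theorem as a special case. We extend scalars from the centroid to a twisted group algebra of the whole grading group and take the identity component. Schur's lemma shows that this component is central and simple.

## 1. Introduction

### Definitions

Let $F$ be a field and $G$ an abelian group with identity $e$. Algebras are over $F$ and need not be associative, unital or finite-dimensional. An unadorned $\otimes$ is over $F$, and $XY$ denotes the span of the products $xy$ with $x\in X$, $y\in Y$. A *graded* map is one that preserves degrees.

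The *centroid* $C(B)$ of an algebra $B$ consists of the linear maps $c:B\to B$ with $c(xy)=c(x)y=xc(y)$. The algebra is *central* if $C(B)=F$. If $B$ is $G$-graded, put
$$C(B)_g=\{c\in C(B): c(B_k)\subseteq B_{gk}\text{ for all }k\in G\}.$$
We call $B$ *graded-simple* if $B^2\neq0$ and its only graded ideals are $0$ and $B$. It is *graded-central-simple* if, in addition, $C(B)_e=F$. The centroid of a graded-simple algebra is graded, and its support is a subgroup of $G$ (Lemma 3).

Let $\Omega$ be an algebraic closure of $F$, and let $U=\Omega^\times/F^\times$. Given a homomorphism $\chi:G\to U$, choose representatives $z_g\in\Omega^\times$ of $\chi(g)$, with $z_e=1$. In the group algebra $\Omega G$, put
$$u_g=z_g\,g,\qquad D^\chi=\bigoplus_{g\in G}Fu_g .$$
Then $D^\chi$ is a commutative associative $G$-graded algebra, with $u_e=1$ and $u_gu_k\in F^\times u_{gk}$. It does not depend on the choice of the $z_g$.

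Let $H$ be a subgroup of $G$, and let $\pi:G\to\overline G=G/H$, $g\mapsto\bar g$, be the quotient map. The *twisted loop algebra* of a $\overline G$-graded algebra $A$ is the $G$-graded algebra
$$L^\chi_\pi(A)=\bigoplus_{g\in G}A_{\bar g}\otimes u_g\ \subseteq\ A\otimes D^\chi .$$
It is an algebra over $L_\pi^\chi(F)=\bigoplus_{h\in H}Fu_h$.

Suppose that $F$ is $\mathbb R$ or another real closed field, and let $\iota$ be the conjugation of $\Omega=F(\sqrt{-1})$. Then $z\mapsto z/\iota(z)$ identifies $U$ with the unit circle, and the condition on $z_g$ reads $z_g/\iota(z_g)=\chi(g)$. So in this case $L^\chi_\pi(A)$ is exactly the algebra defined in [BK, §3.3].

### The theorems

**Theorem 1 (existence).** *Let $B$ be a graded-central-simple $G$-graded algebra, and let $H$ be the support of $C(B)$.*

*(a) There is a homomorphism $\chi:G\to U$ such that $L^\chi_\pi(F)\cong C(B)$ as graded algebras.*

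*(b) For every such $\chi$, there is a central simple algebra $A$ with a $\overline G$-grading such that $B\cong L^\chi_\pi(A)$ as graded algebras.*

To state uniqueness, fix a set-theoretic section $\xi:\overline G\to G$ of $\pi$, and put $\sigma(\bar g,\bar k)=\xi(\bar g)\xi(\bar k)\xi(\bar g\bar k)^{-1}\in H$. For $\lambda\in\operatorname{Hom}(H,F^\times)$, the *twist* $A^\lambda$ is the graded space $A$ with the product
$$a*a'=\lambda(\sigma(\bar g,\bar k))\,aa'\qquad(a\in A_{\bar g},\ a'\in A_{\bar k}).$$

**Theorem 2 (converse and uniqueness).** *Fix any $H$ and $\chi$. Let $A$ and $A'$ be central simple algebras with $\overline G$-gradings.*

*(a) The algebra $L^\chi_\pi(A)$ is graded-central-simple, with centroid $L^\chi_\pi(F)$.*

*(b) The graded isomorphisms $L^\chi_\pi(A)\to L^\chi_\pi(A')$ are exactly the maps*
$$\Phi(\psi,\lambda):\ a\otimes u_g\longmapsto\lambda\big(g\,\xi(\bar g)^{-1}\big)\,\psi(a)\otimes u_g\qquad(a\in A_{\bar g}),$$
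*where $\lambda\in\operatorname{Hom}(H,F^\times)$ and $\psi:A^\lambda\to A'$ is a graded isomorphism. The pair $(\psi,\lambda)$ is determined by the map.*

For real closed $F$, Theorem 1 is Theorem 3.3 of [BK], including its last assertion that any admissible $\chi$ may be used.

The formula in Theorem 2 gives $\Phi(\psi',\lambda')\Phi(\psi,\lambda)=\Phi(\psi'\psi,\lambda'\lambda)$. So the loop construction is a functor on the groupoid whose objects are the central simple algebras with a $\overline G$-grading and whose morphisms are the pairs $(\psi,\lambda)$. By Theorem 2(a), it takes values in the groupoid of graded-simple algebras with centroid graded-isomorphic to $L^\chi_\pi(F)$. It is fully faithful by Theorem 2(b) and essentially surjective by Theorem 1(b). This is the equivalence of groupoids in [BK, Theorem 3.9], and it contains the isomorphism criterion [BK, Corollary 3.10].

### Previous proofs

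**The split case.** Allison, Berman, Faulkner and Pianzola treated the case $C(B)\cong FH$, with $\chi=1$. This is their Correspondence Theorem [ABFP, Theorem 7.1.1]. They obtain $A$ as a "central image" $B/(\ker\rho)B$, where $\rho:C(B)\to F$ is a unital algebra homomorphism. The proof rests on §§4–6 of their paper, which develop a simplicity criterion, the properties of loop algebras, and the theory of central images. Such a $\rho$ exists only in the split case [ABFP, Lemma 4.3.7].

**Real closed fields.** Bahturin and Kochetov [BK] complexify $B$, using the fact that field extensions preserve graded-central-simplicity. They apply the Correspondence Theorem and return by Galois descent. To allow every admissible $\chi$, they also lift automorphisms of the centroid.

**Arbitrary fields.** Elduque [E, Theorem 5.2] extends the $2$-cocycle of $C(B)$ from $H$ to $G$ by the long exact sequence for $\operatorname{Ext}$. He computes the centroid of a cocycle twist, twists $B$ so that its centroid splits, applies the Correspondence Theorem, and twists back. This is the simplest earlier proof known to me.

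### What is new

The contribution of this note is the proof, which needs no reduction to the split case. We define
$$A=\big(B\otimes_{C(B)}D^\chi\big)_e .$$
The tensor product is a direct sum of shifts of $B$. These shifts are pairwise non-isomorphic, precisely because $H$ is the support of the centroid. This one observation shows that $A$ is both central and simple. The same tensor product gives Theorem 2.

We use no part of the Correspondence Theorem, and no central images, Galois descent, cohomology or density theorem. The only result used without proof, beyond linear algebra, is that a homomorphism from a subgroup of an abelian group to a divisible abelian group extends to the whole group.

Several ingredients are known:

- Lemma 3 is due to Benkart and Neher [BN, Proposition 2.16]. We include a proof.
- That a loop algebra becomes a plain tensor product after a base change is familiar from the theory of loop algebras as twisted forms [ABP].
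- Equation (2) below is an elementary case of Dade's theorem on strongly graded rings [D].
- Step 3 follows the pattern of Mackey's irreducibility criterion. Its minimal-set argument is the textbook one for semisimple modules, and a related argument appears in [ABFP, Lemma 4.2.2].
- The extension of $\chi$ by divisibility, the formula for $\Phi$, and the recovery of $\lambda$ from the centroid are as in [BK]. The groupoid formulation there follows [EK].

## 2. Proof of Theorem 1

**Lemma 3.** *If $B$ is graded-simple, then $C(B)$ is commutative, its nonzero homogeneous elements are invertible, and $C(B)=\bigoplus_gC(B)_g$.*

*Proof.* Since $B^2$ is a nonzero graded ideal, $B^2=B$. Commutativity now follows from $cc'(xy)=c(x)c'(y)=c'c(xy)$.

The kernel and image of a nonzero $c\in C(B)_g$ are graded ideals. So $c$ is bijective, and its inverse lies in $C(B)_{g^{-1}}$.

Now let $c\in C(B)$ be arbitrary. For $x\in B_k$, let $c_g(x)$ be the component of $c(x)$ of degree $gk$. Comparing components in $c(xy)=c(x)y=xc(y)$ gives $c_g\in C(B)_g$. Each nonzero $c_g$ is injective, so evaluation at one nonzero homogeneous $x$ shows that only finitely many $c_g$ are nonzero. Their sum is $c$. ∎

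Let $B$ and $H$ be as in Theorem 1.

### Step 1. The character

Let $P$ be the abelian group of nonzero homogeneous elements of $C(B)$. The degree map $P\to H$ is onto, and its kernel is $F^\times$. In particular, $C(B)_h$ is one-dimensional for each $h\in H$.

Since $\Omega^\times$ is divisible, the inclusion $F^\times\to\Omega^\times$ extends to a homomorphism $\rho:P\to\Omega^\times$. It induces a homomorphism $H\cong P/F^\times\to U$. Since $U$ is also divisible, this extends to $\chi:G\to U$.

Send each $c\in P$ of degree $h$ to $\rho(c)h\in F^\times u_h$. This map is multiplicative and commutes with multiplication by $F^\times$. As the homogeneous components are one-dimensional, it extends to a graded isomorphism $C(B)\to L_\pi^\chi(F)$. This proves (a).

### Step 2. The algebra $A$

Take any $\chi$ satisfying (a). From now on write
$$D=D^\chi,\qquad L=L^\chi_\pi,\qquad K=L(F)=\bigoplus_{h\in H}Fu_h,$$
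and let $T$ be a transversal of $H$ in $G$ containing $e$. Identify $K$ with $C(B)$. Then $B$ is a graded $K$-algebra, and
$$E=B\otimes_KD$$
is a $G$-graded $D$-algebra, with $\deg(b\otimes d)=\deg b\cdot\deg d$. We write scalars from $D$ on the right.

We decompose $E$ in two ways. First, the $u_t$ with $t\in T$ form a $K$-basis of $D$. So we may identify $B$ with $B\otimes1$, and
$$E=\bigoplus_{t\in T}Bu_t. \tag{1}$$
Second, put $A=E_e$. Each $u_g$ is invertible, so $E_g=Au_g$. Hence, as a $D$-algebra,
$$E=\bigoplus_{g\in G}Au_g=A\otimes D. \tag{2}$$

Define
$$A_{\bar g}=B_g\,u_g^{-1}\subseteq A .$$
This depends only on $\bar g$, because $B_{gh}=B_gu_h$ and $u_{gh}\in F^\times u_gu_h$ for $h\in H$. We have $A_{\bar g}A_{\bar k}\subseteq B_{gk}u_{gk}^{-1}=A_{\bar g\bar k}$. The degree $e$ part of (1) reads
$$A=\bigoplus_{t\in T}B_{t^{-1}}u_t=\bigoplus_{t\in T}A_{\bar t^{\,-1}} .$$
So $A$ is a $\overline G$-graded algebra. Finally, $B_g=A_{\bar g}u_g$, which says that (2) identifies $B$ with $L(A)$.

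### Step 3. $A$ is central simple

By a *module* we mean a $G$-graded subspace of $E$ that is stable under left and right multiplication by $B$. A *homomorphism* of modules is a graded linear map that commutes with these multiplications. The projections in (1) are homomorphisms.

The submodules of $Bu_t$ are the spaces $Ju_t$ with $J$ a graded ideal of $B$. So each $Bu_t$ is a simple module. If $f:Bu_s\to Bu_t$ is a homomorphism, then $b\mapsto f(bu_s)u_t^{-1}$ belongs to $C(B)_{st^{-1}}$. Since $C(B)_e=F$ and $C(B)$ has support $H$, we obtain, for $s,t\in T$,
$$\operatorname{Hom}(Bu_s,Bu_t)=\begin{cases}F\cdot\mathrm{id}&\text{if }s=t,\\ 0&\text{if }s\ne t.\end{cases} \tag{3}$$

*$A$ is central.* Let $c\in C(A)$. The map $c\otimes\mathrm{id}$ on $E=A\otimes D$ is graded and lies in $C(E)$, so it is a homomorphism of modules. By (1) and (3), it acts on $B$ as a scalar $\alpha\in F$. It is $D$-linear and $E=BD$, so it acts on all of $E$ as $\alpha$. Thus $c=\alpha$.

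*$A$ is simple.* We have $A^2\neq0$, because $0\ne B^2\subseteq A^2\otimes D$. Let $I$ be any nonzero ideal of $A$, not necessarily $\overline G$-graded. Then $I\otimes D=\bigoplus_gIu_g$ is a nonzero $G$-graded ideal of $E$, and hence a module. Choose a minimal finite set $S\subseteq T$ such that
$$M=(I\otimes D)\cap\bigoplus_{s\in S}Bu_s\neq0 .$$
For each $s\in S$, the projection $M\to Bu_s$ is injective by the minimality of $S$. It is surjective because $Bu_s$ is simple. So the modules $Bu_s$ with $s\in S$ are all isomorphic. By (3), $S$ has a single element $s$, and then $M=Bu_s$. Therefore $I\otimes D\supseteq Bu_sD=E$, that is, $I=A$.

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Define $D$, $L$, $K$ and $T$ as in Step 2, for the given $H$ and $\chi$. For the moment, let $A$ be any $\overline G$-graded algebra. Put $B=L(A)$ and $E=A\otimes D$, graded by $E_k=A\otimes u_k$.

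We have $Bu_t=\bigoplus_gA_{\bar g}\otimes u_{gt}$. So each summand $A_{\bar g}\otimes u_k$ of $E$ occurs in $Bu_t$ for exactly one $t\in T$, namely the one with $\bar t=\bar g^{-1}\bar k$. Hence (1) holds again. Equivalently, multiplication gives an isomorphism of graded $D$-algebras
$$L(A)\otimes_KD\cong A\otimes D. \tag{4}$$

### Proof of (a)

Assume that $A$ is central simple. Then $B\neq0$ and $E^2=E$.

Let $J$ be a nonzero graded ideal of $B$. Then $JD$ is a nonzero graded ideal of $E=BD$, and it is stable under $D$. Its identity component is therefore a nonzero ideal of $A$, so $JD=E$. The space $JB$ is a $K$-submodule of $B$, because $(xy)u_h=x(yu_h)$ for $h\in H$. Hence
$$E=E^2=(JD)(BD)=(JB)D=\bigoplus_{t\in T}(JB)u_t .$$
Comparison with (1) gives $JB=B$. So $J=B$ and $B^2=B$, and $B$ is graded-simple.

The $u_h$ with $h\in H$ act on $B$ as invertible centroid elements of distinct degrees, so $K$ embeds in $C(B)$. Conversely, let $0\neq c\in C(B)_g$. By Lemma 3, $c$ is $K$-linear. By (4), it extends to a $D$-linear element $\tilde c\in C(E)_g$. The map $x\mapsto\tilde c(x)u_g^{-1}$ restricts on $E_e=A$ to an element $\alpha\in C(A)=F$. So $\tilde c$ is multiplication by $\alpha u_g$, and $\alpha\neq0$. Then $Bu_g\subseteq B$, which forces $g\in H$ by (1). Thus $c\in K$. Since $C(B)$ is graded, $C(B)=K$, and in particular $C(B)_e=F$. ∎

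### Proof of (b)

For $\lambda\in\operatorname{Hom}(H,F^\times)$, put $\ell(g)=\lambda(g\,\xi(\bar g)^{-1})$. For $g,k\in G$ and $h\in H$, the definitions give
$$\ell(gk)=\ell(g)\,\ell(k)\,\lambda(\sigma(\bar g,\bar k)),\qquad \ell(gh)=\ell(g)\lambda(h).$$
Let $\theta_\lambda:L(A)\to L(A^\lambda)$ be multiplication by $\ell(g)$ in degree $g$. By the first identity, $\theta_\lambda$ is a graded isomorphism of algebras. Hence so is $\Phi(\psi,\lambda)=(\psi\otimes\mathrm{id})\circ\theta_\lambda$. By the second identity,
$$\theta_\lambda(xu_h)=\lambda(h)\,\theta_\lambda(x)u_h\qquad(h\in H).$$

Conversely, let $\varphi:L(A)\to L(A')$ be a graded isomorphism. By (a), conjugation by $\varphi$ is a graded automorphism of $K$. So there is a unique $\lambda\in\operatorname{Hom}(H,F^\times)$ with
$$\varphi(xu_h)=\lambda(h)\,\varphi(x)u_h\qquad(h\in H).$$
Equivalently, there is a unique $\lambda$ for which $\varphi\circ\theta_\lambda^{-1}:L(A^\lambda)\to L(A')$ is $K$-linear.

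By (4), this $K$-linear isomorphism extends to an isomorphism of graded $D$-algebras $A^\lambda\otimes D\to A'\otimes D$. The extension equals $\psi\otimes\mathrm{id}$, where $\psi:A^\lambda\to A'$ is its restriction to degree $e$. It maps $A_{\bar g}\otimes u_g$ onto $A'_{\bar g}\otimes u_g$, so $\psi$ is a graded isomorphism. Thus $\varphi=\Phi(\psi,\lambda)$.

Every map of the form $\psi\otimes\mathrm{id}$ is $K$-linear, so no other $\lambda$ is possible. Finally, $\varphi$ and $\lambda$ determine $\psi$. ∎

**Remark.** Taking $\chi=1$ in Theorems 1(b) and 2 gives the Correspondence Theorem of [ABFP], in the form recalled in [E, Theorem 4.1]. Moreover, after Step 1 we used only that $D=\bigoplus_gFu_g$ is commutative and associative, with $u_e=1$ and $u_gu_k\in F^\times u_{gk}$. So Theorems 1(b) and 2 hold, with the same proofs, when $D$ is the twisted group algebra $F^\tau G$ of any symmetric $2$-cocycle $\tau$. This is the setting of [E].

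## References

Numbered statements in [ABFP], [BK] and [E] refer to the arXiv versions.

[ABFP] B. Allison, S. Berman, J. Faulkner, A. Pianzola, *Realization of graded-simple algebras as loop algebras*, Forum Math. 20 (2008), 395–432. arXiv:math/0511723.

[ABP] B. Allison, S. Berman, A. Pianzola, *Covering algebras II: Isomorphism of loop algebras*, J. Reine Angew. Math. 571 (2004), 39–71. arXiv:math/0211068.

[BK] Y. Bahturin, M. Kochetov, *On nonassociative graded-simple algebras over the field of real numbers*, in: Tensor Categories and Hopf Algebras, Contemp. Math. 728, Amer. Math. Soc., 2019, 25–48. arXiv:1807.00057.

[BN] G. Benkart, E. Neher, *The centroid of extended affine and root graded Lie algebras*, J. Pure Appl. Algebra 205 (2006), 117–145.

[D] E. C. Dade, *Group-graded rings and modules*, Math. Z. 174 (1980), 241–262.

[E] A. Elduque, *Graded-simple algebras and cocycle twisted loop algebras*, Proc. Amer. Math. Soc. 147 (2019). arXiv:1807.01041.

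[EK] A. Elduque, M. Kochetov, *Graded simple modules and loop modules*, arXiv:1601.03008.
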